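# Pull-back components from weighted projective spaces: a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize when the pull-backs of codimension one foliations on a weighted projective $m$-space fill an irreducible component of the space of foliations on $\mathbb P^n$, $n>m$. We also characterize when that component is generically reduced. No hypothesis on the tangent sheaf or the singularities is needed. For every weighted plane we decide the first question explicitly in all but finitely many degrees. This extends and corrects Costa e Silva's theorem on branched pull-backs, and it produces generically non-reduced pull-back components.

## 1. Introduction

### 1.1. Setting

Fix $m\ge2$ and positive integers $e=(e_0,\dots,e_m)$, not necessarily coprime. Grade $A=\mathbb C[x_0,\dots,x_m]$, its forms and its vector fields by $\deg x_i=\deg dx_i=-\deg\partial_i=e_i$. Put
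$$R=\sum e_ix_i\partial_i,\qquad |e|=\sum e_i,\qquad \mathrm{vol}=dx_0\wedge\dots\wedge dx_m .$$

Let $V(e,\delta)$ be the space of polynomial 1-forms $\alpha$ of degree $\delta$ with $\alpha(R)=0$. Let $\mathrm{Fol}(e,\delta)$ be the locally closed subscheme defined by $\alpha\wedge d\alpha=0$ and $\operatorname{codim}\operatorname{Sing}\alpha\ge2$. For $n+1$ weights equal to $1$ we write $\mathrm{Fol}_n(\delta)$. This is the cone over the space of foliations of degree $\delta-2$ on $\mathbb P^n$.

Let $S=\mathbb C[z_0,\dots,z_n]$ and $M=\bigoplus_i S_{e_i}$. A general $F\in M$ defines a rational map $\mathbb P^n\dashrightarrow\mathbb P(e)$. Maps of higher degree $k$ are covered by replacing $(e,\delta)$ with $(ke,k\delta)$.

For an irreducible component $\mathcal C$ of $\mathrm{Fol}(e,\delta)$, let $\mathrm{PB}_n(\mathcal C)\subset\mathrm{Fol}_n(\delta)$ be the closure of the set of foliations $F^*\alpha$ with $F\in M$ and $\alpha\in\mathcal C$. If $m=2$, integrability is automatic and $\mathrm{Fol}(e,\delta)$ is open in $V(e,\delta)$. We then write $\mathrm{PB}_n(e,\delta)$.

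### 1.2. Previous results

- Cerveau, Lins Neto and Edixhoven [CLE] proved that pull-backs of foliations of degree at least 2 on $\mathbb P^2$ form components for $n\ge3$.
- Costa e Silva [CS1, Theorem B] stated the same for foliations with three invariant lines and maps $(F_0^{\kappa_0}:F_1^{\kappa_1}:F_2^{\kappa_2})$ with $1<\kappa_0<\kappa_1<\kappa_2$. See also [CS2].
- Gargiulo Acea, Molinuevo, Quallbrunn and Velazquez [GMQV] proved the most general result I know for weighted targets. They show that $\mathrm{PB}_n(\mathcal C)$ is a generically reduced component if $n\ge m+2$, $\mathcal C$ is generically reduced, and its general element has a non-positively split tangent sheaf and satisfies $\operatorname{codim}\operatorname{Sing}d\alpha\ge3$.
- Perrella [Pe] allows more general sources, again of dimension at least $m+2$, with target $\mathbb P^m$ and similar hypotheses on $\alpha$. He notes in Remark 6.6 that weighted conical singularities are the obstacle to extending his method.

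I recall that weighted planes are also treated, under arithmetic restrictions, in R. Lizarbe's IMPA thesis, which I could not consult.

For planes, the theorem of [GMQV] excludes $\mathbb P^3$ and, for large weights, most degrees. Indeed, put $r=\delta-|e|$. Then $d\alpha$ vanishes along the $x_i$-axis unless $e_i$ divides one of $r+e_0,r+e_1,r+e_2$. For pairwise coprime weights this leaves at most 27 residue classes of $\delta$ modulo $e_0e_1e_2$.

### 1.3. New results

An *extension* of $\alpha\in\mathrm{Fol}(e,\delta)$ is an integrable polynomial 1-form $\alpha+(\text{terms of degree}<\delta)$. Let $G$ be the group of automorphisms $x_i\mapsto x_i+(\text{terms of degree}<e_i)$. An extension is *trivial* if it equals $\psi^*\alpha$ for some $\psi\in G$. We call $\alpha$ *non-extendable* if all its extensions are trivial.

Write $E_\alpha(b)=\alpha\wedge db+b\wedge d\alpha$. For $k<\delta$ put
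$$T_k=\{b\in\Omega^1_k: E_\alpha(b)=0\},\qquad B_k=\{L_X\alpha:\deg X=k-\delta\},\qquad U_k(\alpha)=T_k/B_k .$$
For $\omega=F^*\alpha$ and $H\in M$ put $\dot\omega_H=\frac{d}{d\varepsilon}\big|_{0}(F+\varepsilon H)^*\alpha$.

**Theorem A.** *Let $n\ge m+1$, and let $\mathcal C$ be any irreducible component of $\mathrm{Fol}(e,\delta)$.*

1. *$\mathrm{PB}_n(\mathcal C)$ is an irreducible component of $\mathrm{Fol}_n(\delta)$ if and only if the general $\alpha\in\mathcal C$ is non-extendable. It suffices that one $\alpha\in\mathcal C$ lying on no other component be non-extendable.*
2. *For every $\alpha\in\mathcal C$ and general $F$, with $\omega=F^*\alpha$,*
$$\frac{T_\omega\mathrm{Fol}_n(\delta)}{\{F^*\beta+\dot\omega_H:\ \beta\in T_\alpha\mathrm{Fol}(e,\delta),\ H\in M\}}\ \cong\ \bigoplus_{k<\delta}\big(S/(F)\big)_{\delta-k}\otimes U_k(\alpha).$$
3. *$\mathrm{PB}_n(\mathcal C)$ is a generically reduced component if and only if $\mathcal C$ is generically reduced and, for general $\alpha\in\mathcal C$, $U_k(\alpha)=0$ for all $k<\delta$.*

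In particular, the answers depend neither on $n$ nor on the degree of the map. Together with Lemma 2.2, Theorem A recovers the components of [GMQV] and extends them to $n=m+1$.

In the next three theorems, $m=2$, $r=\delta-|e|$, and $n\ge3$ is arbitrary.

**Theorem B.** *Suppose that*

$(*)$ *the monomials of degree $r$ have no common factor, and their exponent vectors do not lie on an affine line.*

*Then $\mathrm{PB}_n(e,\delta)$ is an irreducible component of $\mathrm{Fol}_n(\delta)$.*

**Theorem C.**

1. *If $r\ge\max_{i\ne j}\operatorname{lcm}(e_i,e_j)$, then $\mathrm{PB}_n(e,\delta)$ is an irreducible component if and only if $\gcd(e_i,e_j)$ divides $r$ for all $i\neq j$.*
2. *For fixed $e$, the components of Theorem B are generically reduced for all but finitely many $\delta$.*
3. *For every $k\ge1$, $\mathrm{PB}_n((k,3k,4k),12k)$ is a generically non-reduced irreducible component.*

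For example, $e=(5,7,11)$ gives a component for every $\delta\ge100$ and $n\ge3$. The theorem of [GMQV] needs $n\ge4$ and covers at most 27 of the 385 residue classes. The first generically non-reduced components of spaces of foliations were found in [CLP], in degree three.

**Theorem D.** *Let $d\ge2$, and let $\kappa_0,\kappa_1,\kappa_2\ge2$ divide $\nu$. Put $e_i=\nu/\kappa_i$ and $\delta=\nu(d-1)+|e|$. Let $\Sigma$ be the closure of the set of pull-backs, by maps $(F_0^{\kappa_0}:F_1^{\kappa_1}:F_2^{\kappa_2})$ of degree $\nu$, of degree $d$ foliations on $\mathbb P^2$ leaving the coordinate lines invariant.*

*Then $\mathrm{PB}_n(e,\delta)$ is a generically reduced component containing $\Sigma$. It equals $\Sigma$ if and only if the $\kappa_i$ are pairwise coprime.*

Thus Theorem B of [CS1] needs a coprimality hypothesis. As stated, it fails for the exponents $(2,3,4)$.

**Sources of the ideas.** The spaces $U_k$ are the unfolding modules of Suwa and Molinuevo [Mo]. Their role for cones and extensions appears in [Pe, PV]. The use of vanishing periods follows Ilyashenko's approach to the centre problem. Section 5 adapts the Cartier transform method of Mendson and Pereira [MP].

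## 2. Extensions

Fix $\alpha\in\mathrm{Fol}(e,\delta)$, and let $J\subset A$ be the ideal of its coefficients. For any 1-forms $\omega,a$ and any function $h$,
$$d(h\,d\omega-\omega\wedge a)=E_\omega(dh+a)-2a\wedge d\omega. \tag{1}$$
For $b\in T_k$, $k<\delta$, put $h_b=b(R)/(k-\delta)$.

**Lemma 2.1.** *Let $k<\delta$. The map $b\mapsto(h_b,\,b-dh_b)$ is a bijection from $T_k$ to the set of pairs $(h,a)$ of degree $k$ satisfying $h\,d\alpha=\alpha\wedge a$. Such pairs satisfy $a(R)=-\delta h$ and $a\wedge d\alpha=0$. Moreover, $b\in B_k$ if and only if $h_b\in J$.*

*Proof.* Contracting $E_\alpha(b)=0$ with $R$ gives
$$(\delta-k)\,\alpha\wedge b+\alpha\wedge d(b(R))+b(R)\,d\alpha=0,$$
that is, $h_b\,d\alpha=\alpha\wedge(b-dh_b)$.

Conversely, let $h\,d\alpha=\alpha\wedge a$. Contraction with $R$ gives $a(R)=-\delta h$. If $h=0$, then $a$ is a polynomial multiple of $\alpha$, so $a=0$ by degree. If $h\neq0$, wedging with $a$ gives $a\wedge d\alpha=0$. In both cases (1) shows that $b=dh+a$ lies in $T_k$, and $h_b=h$. In particular, $h_b$ determines $b$.

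Contracting $\alpha\wedge d\alpha=0$ with $X$ shows that $L_X\alpha$ corresponds to the pair $(\alpha(X),i_Xd\alpha)$. This gives the last assertion. ∎

**Lemma 2.2.** *Suppose $\alpha$ is split, that is, $\alpha=i_Ri_{X_1}\cdots i_{X_{m-1}}\mathrm{vol}$ for homogeneous polynomial vector fields $X_j$. If $\operatorname{codim}\operatorname{Sing}d\alpha\ge3$, then $U_k(\alpha)=0$ for all $k<\delta$.*

*Proof.* By Hilbert–Burch, $J$ is unmixed of height 2. The identity $h_b\,d\alpha=\alpha\wedge a$ puts $h_b$ in $J$ locally wherever $d\alpha\ne0$, hence at every associated prime of $J$. So $h_b\in J$. ∎

For $m=2$, define $Z$ by $d\alpha=i_Z\mathrm{vol}$. Then $\deg Z=r$ and $\delta\alpha=i_Ri_Z\mathrm{vol}$, so $\alpha$ is always split. By Hilbert–Burch, $R$ and $Z$ generate the polynomial vector fields killed by $\alpha$.

The *leading term* of an extension $\xi\ne\alpha$ is the top homogeneous component of $\xi-\alpha$. It lies in some $T_k$. Put $B=\bigoplus_{k<\delta}B_k$.

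**Lemma 2.3.** *The form $\alpha$ is extendable if and only if it has an extension whose leading term is not in $B$.*

*Proof.* Let $\psi=\mathrm{id}+X+(\text{lower terms})\in G$, with $X$ homogeneous of degree $-l$. An example is $\exp X$. For every extension $\xi$,
$$\psi^*\xi=\xi+L_X\alpha+(\text{terms of degree}<\delta-l).$$

If $\xi$ is non-trivial with leading term $L_X\alpha$, replace it by $\exp(-X)^*\xi$. This lowers the degree of the leading term. After finitely many steps the leading term is not in $B$.

If $\xi=\psi^*\alpha\ne\alpha$, choose such a $\psi$ with $l$ maximal. Then $L_X\alpha\neq0$, since otherwise $\exp(-X)\circ\psi$ would have larger $l$. So the leading term of $\xi$ is $L_X\alpha\in B$. ∎

Fix a graded complement $W$ of $B$ in $\Omega^1_{<\delta}$. For a germ of holomorphic 1-form at $0$, let $\pi_B$ and $\pi_W$ denote the two components of its Taylor part of degree $<\delta$.

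## 3. First-order deformations of a pull-back

Let $n\ge m+1$. View $F\in M$ as a map $\mathbb C^{n+1}\to\mathbb C^{m+1}$, with critical set $\mathrm{Crit}$ and discriminant $D=F(\mathrm{Crit})$. Call $F$ *admissible* for $\alpha$ if:

(i) $F$ is a submersion along $F^{-1}(0)\setminus\{0\}$;

(ii) no hypersurface contained in $D$ is invariant by $\alpha$.

Condition (i) says that $F$ defines an isolated complete intersection singularity. It implies that $S$ is a free graded module over $A$ via $F^*$, and that $S/(F)$ is reduced of dimension $n-m\ge1$. It also implies that $F|_{\mathrm{Crit}}$ is finite. By Sard's theorem $\dim\mathrm{Crit}\le m$, so $\mathrm{Crit}$ has codimension at least 2. Hence $\omega=F^*\alpha$ lies in $\mathrm{Fol}_n(\delta)$.

**Lemma 3.1.** *For every $\alpha$, the general $F$ is admissible.*

*Proof.* Condition (i) is Bertini's theorem.

For $z\ne0$, the differential $dF_z$ can be any linear map, and it determines $x=F(z)$ by Euler's relation $dF_z(z)=R(x)$. For fixed $x$ with $\alpha(x)\ne0$, the equation $\alpha(x)\circ dF_z=0$ imposes $n$ further independent conditions. So, for general $F$, the set
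$$\{z:\ \omega(z)=0,\ \alpha(F(z))\ne0\}$$
has dimension at most 1.

A hypersurface in $D$ is the image of an $m$-dimensional component of $\mathrm{Crit}$. At a general point $z$ of that component, the image of $dF_z$ is the tangent space of the hypersurface, and $\alpha(F(z))\ne0$. Invariance would give $\omega(z)=0$, which is impossible because $m\ge2$. ∎

Fix an admissible $F$. Choose a small closed ball $\mathbb B\subset\mathbb C^{n+1}$ and a much smaller open ball $\mathbb B'\subset\mathbb C^{m+1}$, both centred at $0$. Put $Y_x=F^{-1}(x)\cap\mathbb B$. By (i), we may assume that $F$ has a holomorphic section $\sigma:\mathbb B'\to\operatorname{int}\mathbb B$. We use four standard facts.

- **(F1)** The $Y_x$, $x\in\mathbb B'\setminus D$, form a locally trivial fibration. They are homotopy equivalent to bouquets of $(n-m)$-spheres [Ha, Lo].
- **(F2)** Let $n-m=1$, let $\ell_0\not\subset D$ be a line through $0$, and let $\ell$ be a general nearby parallel line. Then $H_1(Y_x)$ is generated by cycles vanishing at the points of $\ell\cap D$ near $0$ [Lo, Chapters 5 and 7]. Indeed, the Milnor fibre of the surface $F^{-1}(\ell_0)$ is simply connected, and it maps to a disc in $\ell$ with isolated critical points.
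- **(F3)** The integral of a holomorphic 1-form over a cycle vanishing at an isolated critical point tends to zero [Ma, §4].
- **(F4)** Two points in one connected component of $Y_x$ can be joined in $Y_x$ by a path whose length is bounded independently of $x$. This holds for any bounded semialgebraic family [YC, Chapter 4].

Call a form *horizontal* if, off $\mathrm{Crit}$, its contraction with every vector of $\ker dF$ is zero.

**Lemma 3.2.** *Let $\eta$ be a homogeneous polynomial 1-form on $\mathbb C^{n+1}$ with $E_\omega(\eta)$ horizontal. Then $\eta=dh+\sum a_i\,dF_i$ for some homogeneous $h,a_i\in S$.*

*Proof.* Near a point where $\alpha\neq0$, write $\alpha=g\,du$ with $g$ a unit. Omitting $F^*$ from the notation,
$$E_\omega(\eta)=g^2\,du\wedge d(\eta/g).$$
So for $v\in\ker dF$, the form $i_vd(\eta/g)$ vanishes on the level sets of $u$. Hence $\eta$ is closed on these fibres of $F$, and by continuity on all smooth fibres.

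Consider the periods $I_\gamma(x)=\int_{\gamma(x)}\eta$, where $\gamma\in H_1(Y_x,\mathbb Z)$. They are multivalued holomorphic functions on $\mathbb B'\setminus D$. Apply Stokes' theorem to the tube swept out by $\gamma$ over a path in a leaf. It shows that $I_\gamma/g$ is locally a function of $u$.

*The periods vanish.* If $n-m\ge2$, this follows from (F1). Let $n-m=1$.

By (ii), near a general point of a hypersurface in $D$ there are coordinates $(u,w,\dots)$ on a polydisc with $\alpha=g\,du$ and $D=\{w=0\}$. The level sets of $u$ in the universal cover of $\{w\ne0\}$ are connected. So every branch of $I_\gamma$ has the form $g\,\varphi(u)$, and extends holomorphically across $D$.

The remaining part of $D$ has codimension at least 2 in the ball $\mathbb B'$. Hence each $I_\gamma$ extends to a single-valued holomorphic function on $\mathbb B'$. If $I_\gamma\not\equiv0$, the expression $g\,\varphi(u)$ shows that $D\cap\{I_\gamma=0\}$ has codimension at least 2.

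Choose the line $\ell$ in (F2) to avoid these countably many sets. If $\gamma$ vanishes at a point of $\ell\cap D$, then $I_\gamma$ is zero there by (F3), so $I_\gamma\equiv0$. By (F2), all periods vanish.

*Construction of $h$.* For $x\notin D$, let $h|_{Y_x}$ be the primitive of $\eta$ that vanishes at $\sigma(x)$. The function $h$ is holomorphic, and it is bounded by (F4). By Riemann's theorem it extends to a neighbourhood of $0$.

Off $\mathrm{Crit}$ we have $\eta-dh=\sum a_i\,dF_i$ with unique holomorphic $a_i$. These extend across $\mathrm{Crit}$, which has codimension at least 2. Now take homogeneous components of the Taylor series. ∎

For $b\in T_k$ and $s\in S_{\delta-k}$, put
$$\langle s,b\rangle=s\,F^*b+F^*(h_b)\,ds .$$
This form is killed by the Euler field. It is the pull-back of $yb+h_b\,dy$ under $(F,s)$, and Lemma 2.1 gives
$$E_\alpha(yb+h_b\,dy)=yE_\alpha(b)+dy\wedge\big(h_b\,d\alpha-\alpha\wedge(b-dh_b)\big)=0.$$
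So $\langle s,b\rangle\in T_\omega\mathrm{Fol}_n(\delta)$. Also, $\langle s,L_X\alpha\rangle=\dot\omega_H$ with $H=s\cdot(X\circ F)$.

Fix a homogeneous $A$-basis $s_0=1,s_1,s_2,\dots$ of $S$. It reduces to a $\mathbb C$-basis of $S/(F)$. Put $k_j=\delta-\deg s_j$.

**Proposition 3.3.** *Let $\eta$ be a polynomial 1-form of degree $\delta$, killed by the Euler field, with $E_\omega(\eta)$ horizontal. Then*
$$\eta=F^*\beta+\dot\omega_H+\sum_{j\ge1}\langle s_j,w_j\rangle \tag{2}$$
*with $\beta\in V(e,\delta)$, $H\in M$ and $w_j\in W\cap T_{k_j}$.*

*Proof.* By Lemma 3.2, $\eta=dh+a$ with $a=\sum a_i\,dF_i$. Put
$$\Theta=h\,d\omega-\omega\wedge a=\sum_{i<l}\Theta_{il}\,dF_i\wedge dF_l,\qquad \Theta_{il}\in S.$$
By (1), $d\Theta$ is horizontal. So each $\Theta_{il}$ is constant on the connected smooth fibres $Y_x$, and $\Theta_{il}=(\Theta_{il}\circ\sigma)\circ F$ near $0$. Taking homogeneous components gives $\Theta_{il}\in F^*A$.

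Expand $h=\sum s_jF^*h^{(j)}$ and $a=\sum s_jF^*a^{(j)}$. For $j\ge1$, the coefficient of $s_j$ in $\Theta$ is zero, so $h^{(j)}d\alpha=\alpha\wedge a^{(j)}$. By Lemma 2.1, $b_j=dh^{(j)}+a^{(j)}$ lies in $T_{k_j}$, and
$$\eta=F^*\beta+\sum_{j\ge1}\langle s_j,b_j\rangle,\qquad \beta=dh^{(0)}+a^{(0)}.$$
Contraction with the Euler field gives $\beta(R)=0$. Finally, split each $b_j$ along $T_{k_j}=B_{k_j}\oplus(W\cap T_{k_j})$. ∎

**Lemma 3.4.** *Let $\sigma$ be a germ of section of $F$ with $\sigma(0)=q\in F^{-1}(0)\setminus\{0\}$.*

(a) *$\sigma^*(F^*\beta+\dot\omega_H)=\beta+L_X\alpha$ for a holomorphic vector field $X$. In particular, $\pi_W$ kills this form.*

(b) *For $b\in T_k$, $\sigma^*\langle s,b\rangle=s(q)\,b+(\text{terms of degree}>k)$.*

(c) *If some $w_j$ in (2) is nonzero, there is a point $q$ such that $\pi_W\sigma^*\eta\ne0$ for every section $\sigma$ through $q$.*

*Proof.* For (a), use $(F+\varepsilon H)\circ\sigma=\mathrm{id}+\varepsilon H\circ\sigma$. Part (b) follows from the definition.

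For (c), let $k$ be the least $k_j$ with $w_j\neq0$. The degree $k$ part of $\pi_W\sigma^*\eta$ is $\sum_{k_j=k}s_j(q)w_j$. The $s_j$ are linearly independent in the reduced ring $S/(F)$, so this sum is nonzero for some $q$. ∎

## 4. Proof of Theorem A

Let $\Phi(F,\alpha)=F^*\alpha$, defined on $M\times\mathcal C$.

**Part (2).** Apply Proposition 3.3 to a tangent vector $\eta$. The last two terms of (2) are tangent vectors, so $F^*E_\alpha(\beta)=0$ and $\beta\in T_\alpha\mathrm{Fol}(e,\delta)$. Thus the sums $\sum\langle s_j,w_j\rangle$ span the quotient. By Lemma 3.4, such a sum is zero in the quotient only if all $w_j$ vanish. Since $W\cap T_k\cong U_k(\alpha)$, the formula follows.

**Part (3).** Suppose $\alpha$ is a smooth point of $\mathrm{Fol}(e,\delta)$ and all $U_k(\alpha)$ vanish. By part (2), $T_\omega\mathrm{Fol}_n(\delta)=\operatorname{im}d\Phi$, which has dimension at most $\dim\mathrm{PB}_n(\mathcal C)$. So $\omega$ is a smooth point of $\mathrm{Fol}_n(\delta)$, and $\mathrm{PB}_n(\mathcal C)$ is the component through it.

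Conversely, suppose $\mathrm{PB}_n(\mathcal C)$ is a generically reduced component. By generic smoothness, $T_\omega\mathrm{Fol}_n(\delta)=\operatorname{im}d\Phi$ at a general point. The ring $S/(F)$ is nonzero in every positive degree, so part (2) gives $U_k(\alpha)=0$.

For $\beta\in T_\alpha\mathrm{Fol}(e,\delta)$, write $F^*\beta=F^*\beta'+\dot\omega_H$ with $\beta'$ tangent to the variety $\mathcal C$. The degree $\delta$ part of Lemma 3.4(a) gives $\beta=\beta'+L_X\alpha$ with $\deg X=0$. The flow of $X$ preserves $\mathcal C$, so $\beta$ is tangent to $\mathcal C$. Hence $\mathcal C$ is generically reduced.

**Part (1), sufficiency.** Let $\alpha\in\mathcal C$ be non-extendable and on no other component. Let $F$ be admissible, and let $\omega_t$ be a holomorphic arc in $\mathrm{Fol}_n(\delta)$ with $\omega_0=F^*\alpha$. It suffices to show that every such arc lies in $\mathrm{PB}_n(\mathcal C)$.

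Suppose that for some $N\ge1$ we have polynomial arcs $F_t\in M$ and $\alpha_t\in V(e,\delta)$, starting at $F$ and $\alpha$, with
$$\omega_t=F_t^*\alpha_t+t^N\eta+O(t^{N+1}).$$
For $N=1$, constant arcs will do. Integrability gives
$$F_t^*(\alpha_t\wedge d\alpha_t)+t^NE_\omega(\eta)=O(t^{N+1}).$$
Since $F^*$ is injective, $\alpha_t\wedge d\alpha_t=O(t^N)$ and $E_\omega(\eta)$ is a pull-back. So $\eta$ has a decomposition (2).

*Claim: all $w_j$ vanish.* Otherwise, choose $q$ as in Lemma 3.4(c). Choose sections $\sigma_t$ of $F_t$, holomorphic in $t$, with $\sigma_0(0)=q$. The forms
$$\xi_t=\sigma_t^*\omega_t=\alpha_t+t^N\sigma_0^*\eta+O(t^{N+1})$$
are integrable on a fixed neighbourhood of $0$.

Let $\mathfrak n$ be a space of vector fields with terms of negative degree that $X\mapsto L_X\alpha$ maps isomorphically onto $B$. By the implicit function theorem there is $X(t)\in\mathfrak n$, with $X(t)=O(t^N)$, such that $\xi_t'=(\mathrm{id}+X(t))^*\xi_t$ satisfies $\pi_B\xi'_t=0$. We have $\xi_t'=\xi_t+L_{X(t)}\alpha+O(t^{N+1})$, so
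$$\pi_W\xi_t'=t^N\pi_W\sigma_0^*\eta+O(t^{N+1})\not\equiv0 .$$

Let $\xi'_{t,k}$ be the degree $k$ part of $\xi'_t$, and put
$$\tau=\min_{k<\delta}\frac{\operatorname{ord}_t\xi'_{t,k}}{\delta-k}\in(0,\infty).$$
For real $t>0$, substitute $x_i\mapsto t^{\tau e_i}x_i$ and divide by $t^{\tau\delta}$. This gives the integrable form $\sum_kt^{\tau(k-\delta)}\xi'_{t,k}$. As $t\to0$, it converges coefficientwise to $\alpha+w$ with $0\ne w\in W$. The limit is integrable, and its leading term is not in $B$. This contradicts Lemma 2.3 and proves the claim.

Now replace $(F_t,\alpha_t)$ by $(F_t+t^NH,\ \alpha_t+t^N\beta)$ and continue. In the limit, $\omega_t=F_t^*\alpha_t$ for formal arcs $F_t,\alpha_t$, with $\alpha_t$ integrable. The arc $\alpha_t$ lies in $\mathcal C$, because $\mathcal C$ is the only component through $\alpha$. Hence $\omega_t$ satisfies every equation of $\mathrm{PB}_n(\mathcal C)$.

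**Part (1), necessity.** Suppose $\mathrm{PB}_n(\mathcal C)$ is a component, and let $(F,\alpha)$ be general. Then $\mathrm{Fol}_n(\delta)_{\rm red}$ is smooth at $\omega$, with tangent space $\operatorname{im}d\Phi$.

If $\alpha$ is extendable, choose an extension $\xi=\sum\xi_k$ with leading term $b\notin B$, of degree $\delta-N$. Pull $\xi$ back by $x_i\mapsto x_i/y^{e_i}$ and multiply by $y^\delta$. This gives the integrable polynomial form
$$\hat\xi=\alpha+\sum_{k<\delta}y^{\delta-k}\Big(\xi_k-\xi_k(R)\frac{dy}{y}\Big).$$

Choose $q\in F^{-1}(0)\setminus\{0\}$ and a linear form $s$ with $s(q)\ne0$. Then
$$(F,ts)^*\hat\xi=\omega+t^N\langle s^N,b\rangle+O(t^{N+1})$$
is an arc in $\mathrm{Fol}_n(\delta)$. By smoothness, $\langle s^N,b\rangle\in\operatorname{im}d\Phi$. This contradicts Lemma 3.4(a),(b). ∎

## 5. Proof of Theorem B

From now on $m=2$ and $d\alpha=i_Z\mathrm{vol}$. By Theorem A, it is enough to find one non-extendable $\alpha\in\mathrm{Fol}(e,\delta)$.

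We use two standard facts over $\overline{\mathbb F}_p$.

- **(P1)** If $\xi$ is integrable, the map $v\mapsto\xi(v^p)$ on rational vector fields killed by $\xi$ is additive, and $\xi((gv)^p)=g^p\xi(v^p)$ [MP, §4.1].
- **(P2)** For a closed polynomial 1-form $\zeta$, the Cartier operator gives a polynomial 1-form $C\zeta$ such that $(C\zeta)(v)^p=\zeta(v^p)-v^{p-1}(\zeta(v))$ for all vector fields $v$ [Ka, §7.1].

Call a polynomial *$p$-free* if it is nonzero and is not divisible by the $p$-th power of a nonconstant polynomial. Write $\iota=\sqrt{-1}$.

**Proposition 5.1.** *Let $r>0$, and let $\alpha\in\mathrm{Fol}(e,\delta)$ have coefficients in $\mathbb Z[\iota]$. Suppose that for infinitely many primes $p$, the polynomial $\alpha(Z^p)$ is $p$-free under every reduction $\mathbb Z[\iota]\to\overline{\mathbb F}_p$. Then $\alpha$ is non-extendable.*

*Proof.* Let $\xi$ be an extension of $\alpha$. We first show that
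$$\xi=i_v\,d\xi\quad\text{for a polynomial vector field $v$ with all terms of degree}\le0. \tag{3}$$

This is a finite linear system for the coefficients of $v$. If it has no solution, some linear combination of its equations reads $0=1$. That combination, $\xi$ and $\iota$ are defined over a finitely generated subring of $\mathbb C$. Such a ring maps to $\overline{\mathbb F}_p$ for all large $p$. It therefore suffices to solve (3) over $\overline{\mathbb F}_p$, assuming that $\alpha(Z^p)$ is $p$-free.

Write $d\xi=i_{Z'}\mathrm{vol}$, so that $\xi(Z')=0$, and put $f=\xi(Z'^p)$. The top homogeneous part of $f$ is $\alpha(Z^p)$. Hence $f$ is $p$-free, of degree $\delta+pr$.

We have $L_{Z'}\xi=0$, so $L_{Z'^p}\xi=(L_{Z'})^p\xi=0$. Thus $i_{Z'^p}d\xi=-df$. Contracting $\xi\wedge d\xi=0$ with $Z'^p$ gives $f\,d\xi=df\wedge\xi$. So $f^{p-1}\xi$ is closed (compare [MP, §4.2]).

Put $\theta=C(f^{p-1}\xi)$. By (P2), whenever $\xi(w)=0$,
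$$f\cdot\big(\theta(w)/f\big)^p=\xi(w^p). \tag{4}$$
Taking $w=Z'$ gives $\theta(Z')=f$.

Next take $w=\xi(\partial_i)\partial_j-\xi(\partial_j)\partial_i$, where $\{i,j,l\}=\{0,1,2\}$. Then $\theta(w)$ is the coefficient of $dx_i\wedge dx_j$ in $\xi\wedge\theta$. The right side of (4) is a polynomial and $f$ is $p$-free, so $\theta(w)/f$ is a polynomial. Its degree is at most
$$\frac{\delta+p(\delta-e_i-e_j)-(\delta+pr)}{p}=e_l .$$
Therefore $\xi\wedge\theta=f\,i_v\mathrm{vol}$ for a polynomial field $v$ of degree at most $0$. Contracting with $Z'$ gives $-f\xi=-f\,i_vd\xi$. This proves (3).

Return to $\mathbb C$, and let $v_0$ be the degree 0 part of $v$. Then $\alpha=i_{v_0}d\alpha$, so $v_0-R/\delta$ is proportional to $Z$. The coefficients of $Z$ have no common factor and $\deg Z=r>0$. Hence $v_0=R/\delta$.

The operator $\operatorname{ad}R$ is invertible on vector fields of negative degree. Successive conjugations by elements $\exp X\in G$ therefore remove the lower terms of $v$. After this change of coordinates, (3) reads $\delta\xi=i_Rd\xi$. Then $\xi(R)=0$ and $L_R\xi=\delta\xi$, so $\xi$ is homogeneous and equals $\alpha$. ∎

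**Construction of $\alpha$.** Assume $(*)$, which forces $r>0$. There are three monomials $\mu_0,\mu_1,\mu_2$ of degree $r$ with no common factor and non-collinear exponents. To see this, choose for each $i$ a monomial prime to $x_i$. If these three are collinear, the two extreme ones are distinct and already have no common factor. Then add any monomial off their line.

Put $y_1=\mu_1/\mu_0$ and $y_2=\mu_2/\mu_0$. The map $(y_1,y_2)$ is a smooth homomorphism from the 3-torus onto the 2-torus, both over $\mathbb C$ and modulo large primes. Let
$$(P_0,P_1,P_2)=(-2-4\iota,\ 2,\ 4\iota),\qquad (Q_0,Q_1,Q_2)=(-2-\iota,\ \iota,\ 2).$$
The ratios $P_j/Q_j$ are $(8+6\iota)/5$, $-2\iota$ and $2\iota$. Define
$$P=\sum P_j\mu_j,\qquad Q=\sum Q_j\mu_j,\qquad \alpha=x_0x_1x_2\Big(P\frac{dy_2}{y_2}-Q\frac{dy_1}{y_1}\Big)\in V(e,\delta).$$

On the torus, $\alpha$ vanishes only where $y_1=y_2=1$. The coefficient of $dx_i$ is $(x_0x_1x_2/x_i)(cP-c'Q)$, where $c$ and $c'$ are the exponents of $x_i$ in $y_2$ and $y_1$. These are not both zero, by non-collinearity, so $cP_j-c'Q_j\neq0$ for every $j$. Some $\mu_j$ is prime to $x_i$, so $x_i$ does not divide $\alpha$. Hence $\alpha\in\mathrm{Fol}(e,\delta)$.

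**Lemma 5.2.** *For all large primes $p\equiv3\pmod 4$, the polynomial $\alpha(Z^p)$ is $p$-free.*

*Proof.* Here $\iota\notin\mathbb F_p$. Choose diagonal linear fields $D_1,D_2$ with rational coefficients that are dual to $dy_1/y_1,dy_2/y_2$. Put $Y=PD_1+QD_2$.

The form $i_Ri_Y\mathrm{vol}$ is a nonzero constant multiple of $\alpha$. So $Z=cY+gR$, with $c\in\mathbb Q^*$ and $g$ a rational function. By (P1) and $R^p=R$, it suffices to treat $\alpha(Y^p)$.

Put $\bar P=P_0+P_1y_1+P_2y_2$, and define $\bar Q$ likewise. The field $Y/\mu_0$ projects to
$$v=\bar P\,y_1\partial_{y_1}+\bar Q\,y_2\partial_{y_2}.$$
By (P1),
$$\alpha(Y^p)=x_0x_1x_2\,\mu_0^{p+1}\Lambda(y_1,y_2),\qquad \Lambda=\bar P\,\frac{v^p(y_2)}{y_2}-\bar Q\,\frac{v^p(y_1)}{y_1}.$$
Here $\Lambda$ is a polynomial of degree at most $p+1$.

*Coordinate planes.* The expression $\mu_0^{p+1}\Lambda$ is a form of degree $p+1$ in the algebraically independent monomials $\mu_j$. Its coefficient of $\mu_j^{p+1}$ is obtained by keeping only the $\mu_j$-terms of $P$ and $Q$. By (P1) and $D_i^p=D_i$, this coefficient is $P_jQ_j^p-Q_jP_j^p$. It is nonzero because $P_j/Q_j\notin\mathbb F_p$. So each $x_i$ divides $\alpha(Y^p)$ exactly once.

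*The torus.* The field $v$ vanishes at $(1,1)$, with eigenvalues $\lambda_\pm=2\pm2\iota$. Their ratio is $\iota\notin\mathbb F_p$. In linear eigencoordinates $\zeta_\pm$, the series $y_1y_2\Lambda=\det(v,v^p)$ begins with a nonzero multiple of
$$(\lambda_+\lambda_-^p-\lambda_-\lambda_+^p)\,\zeta_+\zeta_-\neq0 .$$
So $\Lambda$ has multiplicity exactly 2 at $(1,1)$.

If $\Lambda$ were not $p$-free, we would have $\Lambda=L^pL'$ with $\deg L=1$ and $\deg L'\le1$. All its multiplicities would then lie in $\{0,1,p,p+1\}$, a contradiction. Finally, the smooth map $(y_1,y_2)$ preserves multiplicities of divisors. ∎

By Proposition 5.1, $\alpha$ is non-extendable. Theorem B follows from Theorem A(1). ∎

## 6. Proof of Theorem C

### Part (1)

Suppose the divisibility conditions hold. Each side of the triangle $\{u\in\mathbb R^3_{\ge0}:e\cdot u=r\}$ then lies on a lattice line, and has lattice length $r/\operatorname{lcm}(e_i,e_j)\ge1$. So each side has a lattice point in its interior, or lattice points at both ends. This gives $(*)$, and Theorem B applies.

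Conversely, suppose $\kappa=\gcd(e_1,e_2)$ does not divide $r$. We show that every $\alpha\in\mathrm{Fol}(e,\delta)$ is extendable. Then $\mathrm{PB}_n(e,\delta)$ is empty or, by Theorem A(1), not a component.

Dividing all degrees by $\gcd(e_0,e_1,e_2)$, we may assume that $e_0$ is prime to $\kappa$. Write $\alpha$ as a combination of terms $x^u\,dx_i/x_i$. All the exponents $u_0$ are congruent modulo $\kappa$ to a single $c\in\{0,\dots,\kappa-1\}$. We have $c\ne1$ because $\kappa\nmid r$, and $c<2$ because $x_0\nmid\alpha$. So $c=0$, and
$$\alpha=\varphi^*\alpha',\qquad \varphi=(x_0^\kappa,x_1,x_2),$$
for a polynomial form $\alpha'$. Put $a_i=\alpha'(\partial_i)\circ\varphi$. Then $J=(x_0^{\kappa-1}a_0,a_1,a_2)$.

Consider the extension
$$(x_0^\kappa+1,x_1,x_2)^*\alpha'=\alpha+b+(\text{lower terms}),\qquad b=\varphi^*L_{\partial_0}\alpha'.$$
It has $h_b=a_0$. If $a_0\in J$, then by degree $a_0=c_1a_1+c_2a_2$ with $c_1,c_2$ homogeneous. So $\alpha$ kills the field
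$$\partial_0-\kappa x_0^{\kappa-1}(c_1\partial_1+c_2\partial_2),$$
which has negative degree. This is impossible, since $R$ and $Z$ generate the fields killed by $\alpha$. By Lemmas 2.1 and 2.3, $\alpha$ is extendable.

### Part (2)

**Lemma 6.1.** *Under $(*)$, for general $\alpha$ the zeros of $d\alpha$ lie on the coordinate axes. If every $e_i$ divides $r$, the only zero is the origin.*

*Proof.* Consider the forms $x^u\lambda\in V(e,\delta)$, where $x^u=x_0x_1x_2\mu_j$ and $\lambda=\sum\lambda_i\,dx_i/x_i$ has constant coefficients with $\lambda(R)=0$. We have
$$d(x^u\lambda)=x^u\,d\log x^u\wedge\lambda .$$

At a point of the torus these values span all 2-forms, because the three vectors $u$ are linearly independent.

At a point with $x_0=0$ and $x_1x_2\neq0$, take $\mu_j$ prime to $x_0$. The value is then $(x^u/x_0)\,dx_0\wedge(\lambda-\lambda_0\,d\log x^u)$, which depends injectively on $\lambda$.

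So the vanishing of $d\alpha$ imposes three conditions on each $\mathbb C^*$-orbit in the torus, and at least two on each orbit in a coordinate plane off the axes. These families of orbits have dimensions 2 and 1. This proves the first assertion.

For the second, take $\mu_i=x_i^{r/e_i}$. The value at $x_i=1$, $x_j=x_l=0$ is $(\lambda_l-\lambda_j)\,dx_j\wedge dx_l$, which is nonzero for general $\lambda$. ∎

If $a\wedge d\alpha=0$, contraction with $R$ gives $h\,d\alpha=\alpha\wedge a$ with $h=-a(R)/\delta$. Lemma 2.1 therefore gives
$$U_k(\alpha)\cong\{a\in\Omega^1_k:\ a(Z)=0\}\,/\,\{i_Xd\alpha:\ \deg X=k-\delta\}. \tag{5}$$

This is the degree $k-2r-|e|$ part of the second Koszul cohomology of the coefficients of $Z$. Their ideal $\mathfrak z$ contains $J$, so it has grade at least 2. That Koszul cohomology is therefore $\operatorname{Ext}^2_A(A/\mathfrak z,A)$. With $\mathfrak m=(x_0,x_1,x_2)$, graded local duality [BH, §§1.6 and 3.6] gives
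$$U_k(\alpha)^*\cong H^1_{\mathfrak m}(A/\mathfrak z)_{2r-k}. \tag{6}$$

We now bound $\mathfrak z$ along the axes, uniformly in $\delta$. Let $L=\operatorname{lcm}(e_0,e_1,e_2)$. In each residue class modulo $L$ where $(*)$ occurs, take the least $\delta_0$ satisfying $(*)$, and fix $\alpha_0\in\mathrm{Fol}(e,\delta_0)$.

For $\delta=\delta_0+lL$, the form $x_i^{lL/e_i}\alpha_0\in V(e,\delta)$ has the same coefficients as $\alpha_0$ on the plane $x_i=1$. At the origin of that plane, the colength of the ideal of coefficients is finite for this form, and it is upper semicontinuous on $V(e,\delta)$. So for general $\alpha$ it is at most a constant $N$ depending only on $e$.

By homogeneity and Lemma 6.1, the fixed ideal $\mathfrak a=(x_0x_1,x_0x_2,x_1x_2)^N$ is contained in the saturation of $\mathfrak z$. Since $\dim A/\mathfrak a=1$, the module $H^1_{\mathfrak m}(A/\mathfrak z)$ is a quotient of $H^1_{\mathfrak m}(A/\mathfrak a)$. The latter vanishes in large degrees.

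For $k<\delta$ we have $2r-k>r-|e|$. So (6) vanishes for all $k<\delta$ once $r$ is large, and Theorem A(3) applies.

### Part (3)

The criteria of Theorem A are unchanged by scaling $(e,\delta)$. So let $e=(1,3,4)$ and $\delta=12$. Then $r=4$, and the monomials $x_0^4,\ x_0x_1,\ x_2$ show that $(*)$ holds. By Theorem B we have a component.

Apply (5) in degree 11. The map $a\mapsto a(Z)$ goes from $A_{10}\oplus A_8\oplus A_7$, of dimension $8+6+5=19$, to $A_{15}$, of dimension 15. The coefficients of $Z$ have degrees $5,7,8$, none divisible by 3, so they lie in $(x_0,x_2)$. The image therefore misses $x_1^5$, and the kernel has dimension at least 5.

The vector fields of degree $-1$ form the space $A_0\oplus A_2\oplus A_3$, of dimension 4. Hence $U_{11}(\alpha)\ne0$ for every $\alpha$. By Theorem A(3), the component is generically non-reduced. ∎

## 7. Proof of Theorem D

Here $r=\nu(d-1)$ is a positive multiple of every $e_i$, so $(*)$ holds. By Lemma 6.1, Lemma 2.2 and Theorem A(3), $\mathrm{PB}_n(e,\delta)$ is a generically reduced component.

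The variety $\Sigma$ is the closure of $\Phi(M\times V')$. Here $V'\subset V(e,\delta)$ consists of the forms
$$\alpha=x_0x_1x_2\sum_i C_i\,\frac{dx_i}{x_i},\qquad \sum_i e_iC_i=0,$$
where each $C_i$ is a form of degree $d-1$ in $x_0^{\kappa_0},x_1^{\kappa_1},x_2^{\kappa_2}$. So $\Sigma\subset\mathrm{PB}_n(e,\delta)$.

Suppose the $\kappa_i$ are pairwise coprime. A monomial $x^u$ of degree $\delta$ satisfies $\sum(u_i-1)/\kappa_i=d-1$. So $u_i\equiv1\pmod{\kappa_i}$ for each $i$, and $u_i\ge1$ because $\kappa_i\ge2$. Thus $V'=V(e,\delta)$ and $\Sigma=\mathrm{PB}_n(e,\delta)$.

Now suppose $g=\gcd(\kappa_0,\kappa_1)>1$. For a nonzero $\lambda$ as in Lemma 6.1, put
$$\beta=x_0x_1x_2\cdot x_0^{\kappa_0/g}\,x_1^{\kappa_1(d-1)-\kappa_1/g}\,\lambda\ \in\ V(e,\delta)\setminus V'.$$

Assume that $\Sigma=\mathrm{PB}_n(e,\delta)$. At a general $(F,\alpha)\in M\times V'$, the restriction of $d\Phi$ to $M\times V'$ then already has rank $\dim\mathrm{PB}_n(e,\delta)$. Hence $F^*\beta=F^*\beta'+\dot\omega_H$ with $\beta'\in V'$. By Lemma 3.4(a),
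$$\beta=\beta'+L_X\alpha,\qquad \deg X=0 .$$

Both $\beta$ and $\beta'$ restrict to zero on each coordinate plane, so $L_X\alpha$ does too. Let $\phi=X(x_0)|_{x_0=0}$. The coefficient of $dx_1$ in the restriction of $L_X\alpha$ to $x_0=0$ gives
$$\phi\,C_1+x_1C_0\,\partial_1\phi=0\quad\text{on }x_0=0 .$$
For general $\alpha\in V'$, the restrictions of $C_0$ and $C_1$ are coprime, of degree $r>e_0=\deg\phi$. So $\phi=0$.

The same argument applies to the other two planes, so $X$ is diagonal. Then $L_X\alpha\in V'$, and hence $\beta\in V'$, a contradiction. ∎

**What remains open.** For each triple of weights, finitely many degrees lie below the bound of Theorem C(1). When $(*)$ fails in such a degree, Theorem A reduces the question to the extendability of a form in three variables. We do not classify those cases.
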